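\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\kbar}{{\overline{k}}}
\newcommand{\defi}[1]{\textsf{#1}}
\let\phi\varphi
\def\P{\mathbb{P}}
\def\O{\mathcal{O}}

\title[Maximal linear spaces on intersections of two quadrics]{A short proof of the rationality criterion for hyperbolic reductions of pencils of quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Ji and Suzuki: over any field $k$ of characteristic $\neq 2$, a smooth complete intersection of two quadrics in $\P^{2g+1}$, $g\geq 2$, contains a $(g-1)$-plane if and only if it contains a $(g-2)$-plane whose hyperbolic reduction is $k$-rational. The Clemens--Griffiths argument, applied only to Jacobians of curves, produces a Galois-invariant linear system on the surface of lines in the fibers of the hyperbolic reduction. This linear system has even dimension, and Springer's theorem finishes the proof. We use neither the theory of intermediate Jacobians and their torsors nor the geometry of the Fano scheme of maximal linear spaces.
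\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$ of characteristic $\neq 2$ and a smooth complete intersection of two quadrics $X\subset\P^{2g+1}$ over $k$. The Fano schemes $F_r(X)$ of $r$-planes on $X$ are closely tied to a hyperelliptic curve of genus $g$ \cite{Reid,DR}, and their rational points govern several rationality problems. For instance, when $g=2$, the threefold $X$ is \defi{$k$-rational}, that is, birational to $\P^3$ over $k$, exactly when $F_1(X)(k)\neq\emptyset$. This is due to Hassett--Tschinkel for $k=\mathbb R$ \cite{HT21} and to Benoist--Wittenberg in general \cite{BW23}.

Ji and Suzuki extended this criterion to all $g\geq 2$. Write $X=\{q_0=q_1=0\}\subset\P(V)$, and view the pencil spanned by $q_0,q_1$ as an $\O(1)$-valued quadratic form on $V\otimes\O_{\P^1}$. A $(g-2)$-plane $\ell=\P(L)\subset X$ defined over $k$ gives an isotropic subbundle $\mathcal L=L\otimes\O_{\P^1}$. The induced form on $\mathcal L^\perp/\mathcal L$ defines a quadric surface fibration $\mathcal Q^{(g-2)}\to\P^1$, called the \defi{hyperbolic reduction} of the pencil along $\ell$. For $g=2$ its total space is birational to $X$. We give a new proof of the main result of \cite{JS}:

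\begin{thm}[{\cite[Theorem 1.2]{JS}}]\label{thm:main}
Let $k$ be a field of characteristic $\neq 2$, let $g\geq 2$, and let $X\subset\P^{2g+1}$ be a smooth complete intersection of two quadrics over $k$. The following are equivalent:
\begin{enumerate}
\item\label{item:plane} $F_{g-1}(X)(k)\neq\emptyset$;
\item\label{item:rational} $F_{g-2}(X)(k)\neq\emptyset$, and $\mathcal Q^{(g-2)}$ is $k$-rational for one (equivalently, every) choice of $\ell$.
\end{enumerate}
\end{thm}

The only features of $\mathcal Q^{(g-2)}$ that matter for us are its discriminant and the fact that its equation takes values in a line bundle of odd degree. Accordingly, we deduce Theorem~\ref{thm:main} from:

\begin{thm}\label{thm:fibration}
Let $k$ be a field of characteristic $\neq 2$, let $\mathcal E$ be a vector bundle of rank $4$ on $\P^1_k$, and let $q\colon\mathcal E\to\O(1)$ be a quadratic form whose discriminant divisor is geometrically reduced of degree $2g+2\geq 6$. Then $Y\coloneqq\{q=0\}\subset\P(\mathcal E)$ is $k$-rational if and only if the projection $\phi\colon Y\to\P^1$ has a section.
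\end{thm}

Here is the argument. The lines in the fibers of $\phi$ form a ruled surface $F$ over a hyperelliptic curve $C$. Over $\kbar$ there is a section $S$ of $\phi$, and the lines meeting $S$ form a section $D$ of $F\to C$. If $Y$ is $k$-rational, the class of $D$ becomes Galois-invariant after adding fibers. A tangent plane computation shows that $D^2$ is odd, so the resulting linear system is a Severi--Brauer variety of even dimension. It has a point over an extension of odd degree, and by Springer's theorem $\phi$ has a section over $k$.

\subsection{Relation to earlier work}
The proof in \cite[Section 4]{JS} applies the intermediate Jacobian torsor obstruction of \cite{HT21,BW23}, and so rests on the construction of the codimension $2$ Chow scheme and its polarization. Its main step identifies $F_{g-1}(X)$ with a component of that scheme \cite[Proposition 4.10]{JS}. This requires Reid's theorem that $F_{g-1}(X)_\kbar$ is an abelian variety, as well as cycle computations along the whole tower of hyperbolic reductions. The parity argument makes that step unnecessary. What remains of the obstruction is proved directly in Lemmas~\ref{lem:torelli} and~\ref{lem:blowup} and Proposition~\ref{prop:invariant}. The substantial results we quote are resolution of indeterminacy for threefolds, unique decomposition of principally polarized abelian varieties, and the Torelli theorem. All three already underlie \cite{BW23}.

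Several of our ingredients are borrowed. Locating $C$ among the centers of a sequence of blow-ups is the method of Clemens--Griffiths \cite{CG}, and its Galois-equivariant use comes from \cite{BW20,HT21,BW23}; see \cite{Scavia} for a version with finite group actions. The comparison between sections of $\phi$ and of $F\to C$ is studied in \cite{HT12}. The computations in Lemma~\ref{lem:lines} have counterparts in \cite[Lemma 4.6 and Proposition 4.7]{JS}, and we pass from sections to linear spaces as in \cite[Proposition 3.2]{JS}. The oddness of $D^2$ reflects the known link between $X$ and rank $2$ bundles of odd degree on $C$ \cite{DR}.

The closest precedent for the two halves of our argument is in the paper of Colliot-Th\'el\`ene--Pirutka \cite{CTP}. They report a theorem of Wittenberg, proved with intermediate Jacobian torsors, on irrationality of quadric surface fibrations for which the Brauer class of $F\to C$ does not come from $k$. They also show that certain real fibrations with a nonzero constant class do not arise from smooth intersections of two quadrics in $\P^5$. No result of \cite{JS}, \cite{BW23} or \cite{CTP} is used in our proofs.

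\subsection{Outline}
Section~\ref{sec:prelim} collects what we need about quadratic forms, Jacobians and blow-ups. In Section~\ref{sec:fibrations} we study lines and sections on $Y$, and then prove Theorems~\ref{thm:fibration} and~\ref{thm:main}.

\subsection*{Notation}
All fields have characteristic $\neq 2$, and $k(t)$ is the function field of $\P^1$. Projective bundles parametrize one-dimensional subspaces. The polar form of $q$ is $b(x,y)=q(x+y)-q(x)-q(y)$. We write $\CH^i(-)_\alg$ for the algebraically trivial part of the Chow group. A correspondence $\Gamma$ acts by $\Gamma_*$, and its transpose acts by $\Gamma^*$. For a possibly disconnected smooth projective curve, $\Pic^0$ means the classes of degree $0$ on every component.

\section{Preliminaries}\label{sec:prelim}

\subsection{Theorems of Springer and Amer}
Springer's theorem says that a quadratic form which becomes isotropic over a finite extension of odd degree, separable or not, is isotropic \cite[Corollary 18.5]{EKM}. We also need Amer's theorem \cite{Amer}. For the reader's convenience we include a version of its classical proof by reflections.

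\begin{lem}[Amer]\label{lem:amer}
Let $q_0,q_1$ be quadratic forms on a finite-dimensional $k$-vector space $V$. They vanish on a common $m$-dimensional subspace of $V$ if and only if $q=q_0+tq_1$ vanishes on an $m$-dimensional subspace of $V\otimes k(t)$.
\end{lem}

\begin{proof}
Only the ``if'' direction needs proof. Among the rank $m$ subbundles $\mathcal W\subset V\otimes\O_{\P^1}$ with totally isotropic generic fiber, choose one of maximal degree; this is possible because $\deg\mathcal W\leq 0$. The form $q_1$ vanishes on its fiber $W\subset V$ at $t=\infty$. We claim that $q_0$ does too.

Suppose $q_0(w)\neq 0$ for some $w\in W$. Then $q(w)\in k^\times$, so the reflection $r(x)=x-b(x,w)w/q(w)$ is regular away from $\infty$. For a local section $x$ of $\mathcal W$ at $\infty$, the function $b(x,w)$ is regular there because $q_1|_W=0$. Thus $r$ gives an injective map of sheaves $\mathcal W\to V\otimes\O_{\P^1}$. If $x(\infty)=w$, then $q(w)-b(x,w)=q(x-w)$ vanishes at $\infty$, and hence so does $r(x)$. The saturation of $r(\mathcal W)$ is therefore isotropic of larger degree, a contradiction.
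\end{proof}

\subsection{Correspondences between curves}
Over an algebraically closed field, we use the following two classical theorems.
\begin{itemize}
\item A principally polarized abelian variety is the product of its indecomposable principally polarized abelian subvarieties, and the Jacobian of a connected curve of positive genus is indecomposable (\cite[Corollary 3.23]{CG}; see \cite[Section 2.1]{BW20} for arbitrary characteristic).
\item If $C$ is hyperelliptic of genus $\geq 2$ and $C'$ is a smooth projective connected curve, then every isomorphism of polarized Jacobians $\Pic^0(C)\to\Pic^0(C')$ equals $\tau_*$ for a unique isomorphism $\tau\colon C\to C'$ (Torelli's theorem, \cite[Th\'eor\`eme 1]{Serre}).
\end{itemize}

\begin{lem}\label{lem:torelli}
Over an algebraically closed field, let $C$ be a hyperelliptic curve of genus $\geq 2$, and let $B$ be a smooth projective curve, possibly disconnected. Suppose $\Sigma\in\CH^1(C\times B)$ satisfies $\Sigma^*\Sigma_*=\id$ on $\Pic^0(C)$. Then there is a unique isomorphism $\tau$ from $C$ onto a component of $B$ such that $\Sigma_*=\tau_*$ on $\Pic^0(C)$.
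\end{lem}

\begin{proof}
Pullback and pushforward along a finite morphism of curves are dual with respect to the canonical polarizations of the Jacobians. Applying this to the normalized components of $\Sigma$ shows that $\Sigma^*$ is dual to $\Sigma_*$. The hypothesis therefore says that $\Sigma_*$ embeds $\Pic^0(C)$ in $\Pic^0(B)$ as a principally polarized abelian subvariety. Being indecomposable, the image is the Jacobian of exactly one component of $B$. Now apply Torelli's theorem.
\end{proof}

\subsection{Codimension $2$ cycles on rational threefolds}
Let $k$ be perfect and let $\P^3\dashrightarrow Y$ be a birational map to a smooth projective threefold over $k$. Then there is a composition $Z\to\P^3$ of blow-ups with smooth centers, defined over $k$, such that the induced map $\mu\colon Z\to Y$ is a morphism. This is resolution of indeterminacy, due to Abhyankar and Cossart--Piltant in positive characteristic; see \cite[Proposition 2.11]{BW20}.

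\begin{lem}\label{lem:blowup}
Let $Y$ be a smooth projective $k$-rational threefold over a perfect field $k$. There are a smooth projective curve $B$ over $k$, possibly disconnected or empty, and a class $\Gamma\in\CH^2(B\times Y)$ such that $\Gamma_*\Gamma^*=-\id$ on $\CH^2(Y_\kbar)_\alg$.
\end{lem}

\begin{proof}
For $\P^3$ take $B=\emptyset$. Suppose $(B,\Gamma)$ works for a threefold $Z_1$, and let $\epsilon\colon Z_2\to Z_1$ be the blow-up of a smooth connected center. Let $x\in\CH^2(Z_{2,\kbar})_\alg$. If the center is a curve $B'$, view the exceptional divisor as a correspondence $P\subset B'\times Z_2$. The blow-up formula \cite[Section 6.7]{Fulton} gives
\[
x=\epsilon^*\epsilon_*x-P_*P^*x,
\]
so $(B\sqcup B',(\id\times\epsilon)^*\Gamma+P)$ works for $Z_2$. If the center is a closed point, then $x-\epsilon^*\epsilon_*x$ is a combination of lines, one in each exceptional plane. Intersecting with these planes shows that it is zero, so $(B,(\id\times\epsilon)^*\Gamma)$ works.

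By induction we obtain a pair $(B,\Gamma)$ for $Z$. Since $\mu_*\mu^*=\id$, the pair $(B,(\id\times\mu)_*\Gamma)$ works for $Y$.
\end{proof}

\section{Quadric surface fibrations over $\P^1$}\label{sec:fibrations}

\subsection{Lines and sections}\label{sec:lines}
Let $\phi\colon Y\to\P^1$ be as in Theorem~\ref{thm:fibration}. Assume for now that $k$ is perfect, and put $G=\Gal(\kbar/k)$. Let $H$ be the class of $\O_{\P(\mathcal E)}(1)$ on $Y$. Near a geometric zero of the discriminant, $q$ can be diagonalized with three unit coefficients and one uniformizer. Hence $Y$ is smooth, and the singular geometric fibers are cones over smooth conics.

Let $F$ be the relative Fano scheme of lines of $\phi$. In its Stein factorization
\[
F\xrightarrow{\ p\ }C\longrightarrow\P^1,
\]
the map $p$ is smooth with geometric fibers $\P^1$, and $C\to\P^1$ is a double cover branched along the discriminant \cite[Section 3]{HT12}. So $C$ is a hyperelliptic curve of genus $g$, whose points are the rulings of the fibers of $\phi$. Let $\iota$ be its involution.

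Let $U\subset F\times Y$ be the universal line, with projections $u\colon U\to F$ and $e\colon U\to Y$. The maps $U_*=e_*u^*$ and $U^*=u_*e^*$ on Chow groups over $\kbar$ are $G$-equivariant. The morphism $e$ is finite away from the vertices of the cones, and over the smooth fibers it is the \'etale double cover $Y\times_{\P^1}C\to Y$.

By Tsen's theorem, $\phi$ has a section $S\subset Y_\kbar$, which we fix. The next lemma is the source of the parity.

\begin{lem}\label{lem:odd}
The class $U^*S$ is represented by a section $D\subset F_\kbar$ of $p$, and $D^2=2(H\cdot S)+1$.
\end{lem}

\begin{proof}
Since $Y$ is smooth, $\phi$ is smooth along any section, so $S$ misses the vertices. Thus $e^{-1}(S)$ is finite over $S$. It is locally cut out by two equations in the threefold $U$, so each of its components dominates $S$. Over the smooth fibers it is $S\times_{\P^1}C=C$. Hence $u_*e^*S$ is the class of a section $D$ of $p$, parametrizing the lines that meet $S$.

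Put $a=H\cdot S$, so that $S$ corresponds to a subbundle $\O(-a)\subset\mathcal E_\kbar$. Pairing with it by $b$ gives a surjection $\mathcal E_\kbar\to\O(a+1)$, which cuts out a divisor
\[
T\in|H+\phi^*\O(a+1)|
\]
on $Y_\kbar$. In each fiber, $T$ is the intersection with the tangent plane at the point of $S$. So $T$ has no vertical component, and on the geometric generic fiber it is the sum of the two lines through that point. The divisor $U_*D$ has the same two properties, so $U_*D=T$. By the projection formula,
\[
D^2=D\cdot U^*S=T\cdot S=a+(a+1).\qedhere
\]
\end{proof}

Let $j\colon C_\kbar\to F_\kbar$ be the section with image $D$, and let $\Lambda=(j\times\id)^*U\in\CH^2(C_\kbar\times Y_\kbar)$. Then $\Lambda_*=U_*j_*$ and $\Lambda^*=j^*U^*$.

\begin{lem}\label{lem:lines}
The following hold.
\begin{enumerate}
\item\label{item:equivariant} The map $\Lambda_*\colon\Pic(C_\kbar)\to\CH^2(Y_\kbar)$ is $G$-equivariant.
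\item\label{item:incidence} We have $U^*\Lambda_*=p^*\iota^*$ on $\Pic(C_\kbar)$, and $\Lambda^*\Lambda_*=-\id$ on $\Pic^0(C_\kbar)$.
\item\label{item:difference} For every $\sigma\in G$, the class $\sigma S-S$ lies in $\Lambda_*\Pic^0(C_\kbar)$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{item:equivariant}: For $c\in C(\kbar)$, all points of $p^{-1}(c)\cong\P^1$ are rationally equivalent. So $\Lambda_*c$ is the class of any line in the ruling $c$, a description that does not involve $j$.

\eqref{item:incidence}: Let $m$ be a line in a ruling $c$ of a smooth fiber. Then $e^{-1}(m)$ is the disjoint union of two copies of $m$. The map $u$ contracts one of them and sends the other isomorphically onto the opposite ruling $p^{-1}(\iota c)$. Such points $c$ generate $\Pic(C_\kbar)$, which proves the first formula. Applying $j^*$ gives $\Lambda^*\Lambda_*=\iota^*$, and $\iota^*=-\id$ on $\Pic^0(C_\kbar)$.

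\eqref{item:difference}: The sections $S$ and $\sigma S$ give two rational points of a smooth quadric surface over $\kbar(t)$. They lie on a line or a smooth conic in that surface, so they are rationally equivalent. By the localization sequence, $\sigma S-S$ is equivalent to a $1$-cycle supported on finitely many fibers of $\phi$. Each fiber becomes $\mathbb A^2$ after removing one or two lines, so its $\CH_1$ is generated by lines. Hence $\sigma S-S=\Lambda_*\alpha$ for some $\alpha\in\Pic(C_\kbar)$, and $\deg\alpha=H\cdot(\sigma S-S)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fibration}}
Rationality enters only through the following statement.

\begin{prop}\label{prop:invariant}
In the setting of Section~\ref{sec:lines}, suppose that $Y$ is $k$-rational. Then $D+p^*A\in\Pic(F_\kbar)$ is $G$-invariant for some $A\in\Pic(C_\kbar)$.
\end{prop}

\begin{proof}
Take $(B,\Gamma)$ as in Lemma~\ref{lem:blowup}. Let $\Sigma\in\CH^1(C_\kbar\times B_\kbar)$ be the composition of $\Lambda$ with the transpose of $\Gamma$, so that $\Sigma_*=\Gamma^*\Lambda_*$. By Lemma~\ref{lem:lines}\eqref{item:incidence}, on $\Pic^0(C_\kbar)$ we have
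\[
\Sigma^*\Sigma_*=\Lambda^*\Gamma_*\Gamma^*\Lambda_*=-\Lambda^*\Lambda_*=\id.
\]
Let $\tau\colon C_\kbar\to B_\kbar$ be given by Lemma~\ref{lem:torelli}. The map $\Sigma_*$ commutes with $G$ by Lemma~\ref{lem:lines}\eqref{item:equivariant}, so the uniqueness of $\tau$ forces $\sigma\tau\sigma^{-1}=\tau$ for all $\sigma\in G$. Therefore
\[
\rho\coloneqq\tau^*\Gamma^*\colon\CH^2(Y_\kbar)\to\Pic(C_\kbar)
\]
is $G$-equivariant, and $\rho\Lambda_*=\tau^*\tau_*=\id$ on $\Pic^0(C_\kbar)$.

The $G$-equivariant endomorphism $\id-\Lambda_*\rho$ of $\CH^2(Y_\kbar)$ thus kills $\Lambda_*\Pic^0(C_\kbar)$. By Lemma~\ref{lem:lines}\eqref{item:difference} it kills every $\sigma S-S$, which means that $S-\Lambda_*\rho(S)$ is $G$-invariant. So is its image under $U^*$, which is $D-p^*\iota^*\rho(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fibration}]
If $\phi$ has a section, projection from it shows that the generic fiber is $k(t)$-rational, so $Y$ is $k$-rational.

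Conversely, let $Y$ be $k$-rational. By Springer's theorem over $k(t)$, it suffices to find a section of $\phi$ over a finite extension of $k$ of odd degree. Finite purely inseparable extensions have odd degree, so we may replace $k$ by its perfect closure.

Take $A$ as in Proposition~\ref{prop:invariant}. Adding the pullback of $\O_{\P^1}(n)$ to $A$ preserves the invariance of $D+p^*A$, so we may assume that $\deg A$ is large. Then $H^1(F_\kbar,p^*A)=H^1(C_\kbar,A)=0$. Restriction to $D$ and Riemann--Roch on $C_\kbar$ give
\[
h^0(F_\kbar,D+p^*A)=(\deg A+1-g)+(D^2+\deg A+1-g),
\]
which is odd by Lemma~\ref{lem:odd}.

Since the class $D+p^*A$ is $G$-invariant, the projective space $|D+p^*A|$ of effective divisors descends to a Severi--Brauer variety over $k$. The corresponding central simple algebra has odd degree $h^0(F_\kbar,D+p^*A)$, so it is split by an extension $k'/k$ of odd degree \cite[Sections 4.5 and 5.2]{GS}. Hence $F_{k'}$ carries an effective divisor of degree $1$ on the fibers of $p$, and the generic fiber of $p$ has a $k'(C)$-point.

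This point is a line on the generic fiber of $\phi$, defined over the quadratic extension $k'(C)$ of $k'(t)$. Its conjugate lies in the other ruling, so the two lines meet in a single point, which is defined over $k'(t)$. Thus $\phi$ has a section over $k'$.
\end{proof}

\begin{rem}
The assumption $g\geq 2$ is needed for the uniqueness in Lemma~\ref{lem:torelli}, and it cannot be dropped. The total space of the pencil of quadrics through a smooth quartic curve of genus $1$ in $\P^3$ is a blow-up of $\P^3$. By Lemma~\ref{lem:amer}, it has a section only if the curve has a $k$-point.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both conditions imply $F_{g-2}(X)(k)\neq\emptyset$. Fix any $\ell=\P(L)$ in this set, so that $\dim L=g-1$, and put $\mathcal L=L\otimes\O_{\P^1}$. Because $X$ is smooth, the discriminant of the pencil has $2g+2$ distinct geometric roots \cite[Proposition 2.1]{Reid}, and no point of $X$ is singular on a member of the pencil. By the latter property, the polar map $V\otimes\O_{\P^1}\to\mathcal L^\vee(1)$ is surjective. Its kernel is $\mathcal L^\perp$, so $\mathcal E\coloneqq\mathcal L^\perp/\mathcal L$ is a vector bundle of rank $4$ with an $\O(1)$-valued quadratic form $q$.

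Locally on $\P^1$, trivialize $\O(1)$ and choose a complement $\mathcal L'$ to $\mathcal L^\perp$. The form on $\mathcal L\oplus\mathcal L'$ is nondegenerate and vanishes on $\mathcal L$, so it is hyperbolic. Its orthogonal complement is isometric to $(\mathcal E,q)$. This has two consequences. First, $q$ has the same discriminant divisor as the pencil, so Theorem~\ref{thm:fibration} applies to $Y=\mathcal Q^{(g-2)}$. Second, $q_0+tq_1$ is the orthogonal sum of $q_{k(t)}$ and $g-1$ hyperbolic planes. Theorem~\ref{thm:fibration}, Witt cancellation \cite[Theorem 8.4]{EKM} and Lemma~\ref{lem:amer} now give, in this order,
\begin{align*}
\mathcal Q^{(g-2)}\text{ is $k$-rational}
&\iff q_{k(t)}\text{ is isotropic}\\
&\iff q_0+tq_1\text{ vanishes on a $g$-dimensional subspace of }V\otimes k(t)\\
&\iff F_{g-1}(X)(k)\neq\emptyset.\qedhere
\end{align*}
\end{proof}

\end{document}
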